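\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\congest}{$\mathsf{CONGEST}$\xspace}
\newcommand{\local}{$\mathsf{LOCAL}$\xspace}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}:}

\title{Simpler Deterministic Network Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghaffari, Grunau, and Rozho\v{n} [SODA'21] proved that a network decomposition
with $O(\log n)$ colors and weak diameter $O(\log^2 n)$ can be computed
deterministically in $O(\log^5 n)$ rounds of the \congest model. We give a short,
self-contained proof of this theorem by a different algorithm, which also has
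better bounds.
\begin{itemize}
\item[-] Nodes carry weighted labels, and a node takes a color as soon as its
label is heavier than every competing label next to it. The analysis shows that
one quantity, the sum of the square roots of the weights, shrinks by a constant
factor in each phase. This gives $O(\log n)$ colors and weak diameter $O(\log n)$
in $O(\log^4 n)$ rounds.
\item[-] Adding a standard defective coloring step yields the
identifier-independent form of the theorem as well. With $b$-bit identifiers and
messages, the round complexity becomes
$O(\log^2 n\cdot(\log\log n+\log^* b))$.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction and Related Work}

Network decomposition, due to Awerbuch, Goldberg, Luby, and
Plotkin~\cite{AGLP89}, is the standard way to turn a sequential greedy graph
algorithm into a distributed one. In this paper we give a new deterministic
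construction with an elementary analysis.

\subsection{Background}

\paragraph{Distributed Model}
The nodes of a graph $G=(V,E)$ communicate in synchronous rounds. In the \local
model, a node may send an arbitrary message to each neighbor in each round. In the
\congest model, a message has $O(\log n)$ bits, unless another size is stated.
Every node has a unique $b$-bit identifier, and we identify a node with its
identifier. The nodes know $b$ and an upper bound $n$ on $|V|$ that is polynomial
in $|V|$. Logarithms are to base two.

\paragraph{Network Decomposition}
A $(C,D)$ network decomposition partitions $V$ into clusters and gives each
cluster one of $O(C)$ colors. No edge may join two clusters of the same color, and
any two nodes of a cluster must be at distance $O(D)$. We measure this distance in
$G$, that is, we bound the \emph{weak diameter}. Measuring it inside the cluster
gives the \emph{strong diameter}. To be usable with small messages, a
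weak-diameter cluster should come with a \emph{Steiner tree}: a shallow rooted
tree in $G$ that contains the nodes of the cluster, called its terminals. Every
node should lie in few such trees and know its parent and children in each.

\subsection{State of the Art}

Linial and Saks~\cite{LS93} computed a $(\log n,\log n)$ decomposition with
randomness. The first deterministic construction with polylogarithmic parameters
and running time is that of Rozho\v{n} and Ghaffari~\cite{RG20}. Ghaffari, Grunau,
and Rozho\v{n}~\cite{GGR21} refined it to a $(\log n,\log^2 n)$ decomposition in
$O(\log^5 n)$ \congest rounds. They also gave a version for long identifiers that
takes $O(\log^5 n+\log^4 n\log^* b)$ rounds.

Later constructions are either simple with weaker bounds, or stronger and more
involved. Rozho\v{n}, Haeupler, and Grunau~\cite{RHG23} have a short proof that
gives strong diameter, but the diameter is $O(\log^3 n)$ and the time is
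$O(\log^7 n)$. The strong-diameter algorithms of~\cite{CG21,REGH22}
call~\cite{GGR21} as a subroutine. Ghaffari, Grunau, Haeupler, Ilchi, and
Rozho\v{n}~\cite{GGHIR23} reach strong diameter $O(\log n\log\log\log n)$ in
$\widetilde O(\log^3 n)$ \congest rounds, by a three-stage construction that rests
on local rounding~\cite{FGGKR23}. Ghaffari and Grunau~\cite{GG24} reach strong
diameter $O(\log n)$ in $\widetilde O(\log^2 n)$ \local rounds, using
deterministic sampling and a recursion that shares work between colors; see
also~\cite{CD26}. Here $\widetilde O$ hides powers of $\log\log n$.

\subsection{Our Contributions}

\paragraph{A Simpler Proof}
Our main contribution is a short proof of the following statement, which contains
the main theorem of~\cite[Theorem~2.1]{GGR21}, including its guarantees on Steiner
trees.

\begin{theorem}[Informal Version of Theorem~\ref{thm:main}]
A $(\log n,\log n)$ network decomposition can be computed deterministically in
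$O(\log^4 n)$ rounds of the \congest model.
\end{theorem}

The earlier proof builds each color by a separate ball carving, which deletes
nodes and charges the deletions to clusters. It tracks levels and stalling
clusters, proves separation with a transcript tree, and pipelines arithmetic bit
by bit over overlapping Steiner trees. We need none of these, and in particular we
bypass its ball carving theorem. Separation and the diameter bound can be read off
from our algorithm. What remains is termination, which follows from one double
counting argument and the concavity of the square root. The only algebraic fact we
use is that a nonzero polynomial of degree less than $b$ has fewer than $b$ roots.

\paragraph{Long Identifiers}
One additional lemma gives the identifier-independent version
\cite[Theorem~4.1]{GGR21}, again with better bounds. This part is not needed for
the main theorem.

\begin{theorem}[Informal Version of Theorem~\ref{thm:ids}]
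With $b$-bit identifiers and messages, a $(\log n,\log n)$ network decomposition
can be computed deterministically in $O(\log^2 n\cdot(\log\log n+\log^* b))$
rounds.
\end{theorem}

We know of no earlier deterministic $\widetilde O(\log^2 n)$ bound in the \congest
model. Note, however, that our diameter guarantee is weak, as in~\cite{GGR21},
whereas those of~\cite{GGHIR23,GG24} are strong.

\subsection{Other Related Work}

Several of our ingredients come from earlier work. Accepting proposals only when
there are enough of them is the ball growing rule as used in~\cite{RG20}.
Measuring a cluster by tokens, and letting nodes move only toward clusters of
higher priority, are ideas of~\cite{GGR21}, although our tokens obey different
rules. Coloring a node when one center dominates its neighborhood is familiar
from~\cite{LS93,MPX13}, and~\cite{GGHIR23} derandomizes such a process with
potential functions. The idea of sharing work between colors appears
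in~\cite{GG24}. Our schedule is the set system of polynomials used in Linial's
coloring algorithm~\cite{Lin92}. The renaming in Section~\ref{sec:ids} is Kuhn's
defective coloring~\cite{Kuh09} in its weighted form~\cite{KS18}, run on the
labels. Copying labels from neighbors is also the basis of the label propagation
heuristic~\cite{RAK07}. To our knowledge, the two-token process and its analysis
by a square-root potential are new.

\section{Simpler Network Decomposition}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Suppose that the identifiers have $b=O(\log n)$ bits. In $O(\log^4 n)$ rounds of
the \congest model, one can deterministically compute a network decomposition with
$O(\log n)$ colors and weak diameter $O(\log n)$.

In addition, every cluster gets a Steiner tree of radius $O(\log n)$ whose
terminals are exactly its nodes, and every node lies in $O(\log n)$ Steiner trees
of each color.
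\end{theorem}

\subsection{Intuition}

\paragraph{The Earlier Approach}
In~\cite{RG20,GGR21}, clusters are separated one identifier bit at a time. Only a
$\Theta(1/\log n)$ fraction of the nodes may be deleted per bit, so clusters have
to grow slowly. Much of the work in~\cite{GGR21} goes into letting different
clusters be at different bits at the same time.

\paragraph{Our Approach}
We run a single process for $O(\log n)$ phases and take one color from each phase.
Every uncolored node carries a label, and labels spread by at most one hop per
phase. Each label $c$ has a weight $w(c)$, which is the number of tokens lying on
it. A node stays uncolored only if it sees another label at least as heavy as its
own. It then has two options for its tokens, and neither is lighter than the
labels where these tokens are now.

Tokens therefore move toward heavier labels. By concavity, such moves cannot
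increase $\sum_c\sqrt{w(c)}$, and they shrink it by a constant factor if every
weight changes by a constant factor, \emph{in either direction}. The only danger
is that a label gains about as many tokens as it loses, as could happen on a
cycle.

This is why each node has two tokens. It first puts one on each option, and then
the labels take turns. If $c$ holds single tokens of at least $\frac23w(c)$ nodes,
it takes their second tokens too, and ends with weight at least $\frac43w(c)$.
Otherwise it ends with weight below $\frac23w(c)$. Taking turns one label at a
time would be too slow, so we use a short schedule in which any two labels rarely
act together.

\subsection{Our Distributed Algorithm}
\label{sec:algorithm}

\paragraph{Construction outline}
There are $L=70\lceil\log(2n)\rceil$ phases. Let $V_i$ be the set of nodes that
are uncolored at the start of phase $i$, so $V_1=V$. A \emph{label} is the
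identifier of a node. In phase $i$, each $u\in V_i$ \emph{carries} a label
$\ell_i(u)$. For each $i$ and $c$, the nodes that take color $i$ while carrying
$c$ form one cluster of the output, if there are any.

\paragraph{Tokens and weights}
Every uncolored node owns two tokens, and every token lies on a label. The
\emph{weight} $w_i(c)$ is the number of tokens on $c$ at the start of phase $i$.
Initially, $u$ carries its own identifier and both of its tokens lie there. At the
start of every phase, $\ell_i(u)$ will be a heaviest one among the (one or two)
labels that hold a token of $u$. A label of weight zero is carried by nobody and
never receives a token again, so phase $i$ considers only labels with $w_i(c)>0$.

\paragraph{The schedule}
Fix a field $\F$ whose size $q$ is a power of two with $21b\le q<42b$. Let $P_c$
be the polynomial over $\F$ of degree less than $b$ whose coefficients are the
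bits of $c$. Each phase has $q^2$ \emph{steps}, one for each $(x,y)\in\F^2$, in a
fixed order. Label $c$ is \emph{active} in step $(x,y)$ if $P_c(x)=y$. Thus each
label is active in exactly $q$ steps. Two distinct labels are active together in
at most $b\le q/21$ steps, because $P_c-P_{c'}$ is a nonzero polynomial of degree
less than $b$.

\paragraph{Description of a phase}
Phase $i$ has three parts.
\begin{enumerate}
\item \emph{Color or split.} Each $u\in V_i$ looks for a neighbor $v\in V_i$ with
\[
\ell_i(v)\ne\ell_i(u)\qquad\text{and}\qquad w_i(\ell_i(v))\ge w_i(\ell_i(u)).
\]
If there is none, $u$ takes color $i$ and discards its tokens. Otherwise, $u$
picks one such $v$ as its \emph{guide}, and calls $\ell_i(u)$ and $\ell_i(v)$ its
two \emph{options}. It moves one token to each option and is now \emph{split}.

\item \emph{Compete.} In each of the $q^2$ steps, every split node with exactly
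one active option proposes to that option. A label $c$ that gets at least
$\frac23w_i(c)$ proposals in this step \emph{accepts} them: each of these
proposers puts both tokens on $c$ and is no longer split. All other proposals have
no effect.

\item \emph{Relabel.} The labels count their tokens, which gives $w_{i+1}$. Each
uncolored node $u$ chooses as $\ell_{i+1}(u)$ a label of largest weight $w_{i+1}$
among those holding a token of $u$.
\end{enumerate}

\paragraph{Construction invariants}
Define the potential $\Phi_i=\sum_c\sqrt{w_i(c)}$. We will show that every phase
$i$ satisfies the following.
\begin{enumerate}
\item Invariant 1: $\sum_c w_{i+1}(c)/\sqrt{w_i(c)}\le\Phi_i$.
\item Invariant 2: Every label $c$ has $w_{i+1}(c)\ge\frac43w_i(c)$ or
$w_{i+1}(c)\le\frac34w_i(c)$.
\end{enumerate}

\subsection{Proving the Two Invariants}

\begin{proposition}
\label{prop:inv1}
Invariant 1 holds.
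\end{proposition}
\begin{proof}
Throughout phase $i$, let a token lying on $c$ have value $1/\sqrt{w_i(c)}$. The
total value is $\Phi_i$ at the start of the phase, and it is the left-hand side of
Invariant~1 at the end. A token of $u$ starts on a label of weight at most
$w_i(\ell_i(u))$. It is either discarded, or it ends on an option of $u$, whose
weight $w_i$ is at least $w_i(\ell_i(u))$. So no token gains value.
\end{proof}

\begin{proposition}
\label{prop:inv2}
Invariant 2 holds.
\end{proposition}
\begin{proof}
If $c$ accepts in some step, then at least $\frac23w_i(c)$ nodes put two tokens on
$c$ and leave them there for the rest of the phase. Hence
$w_{i+1}(c)\ge\frac43w_i(c)$.

Suppose that $c$ never accepts. Then the tokens on $c$ at the end of the phase
belong to nodes that stayed split through all steps, one token to each. Let $s$ be
the number of these nodes. Each of them proposed to $c$ whenever $c$ was active
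and its other option was not, hence at least $\frac{20}{21}q$ times. But $c$ got
fewer than $\frac23w_i(c)$ proposals in each of its $q$ active steps. Therefore
\begin{equation}
\label{eq:split}
\tfrac{20}{21}\,q\,s<\tfrac23\,q\,w_i(c),
\qquad\text{that is,}\qquad s<\tfrac7{10}\,w_i(c).
\end{equation}
Since $w_{i+1}(c)=s$, the claim follows.
\end{proof}

\begin{proposition}
\label{prop:done}
After $L$ phases, every node is colored.
\end{proposition}
\begin{proof}
Fix a phase $i$ and a label $c$, and let $r=w_{i+1}(c)/w_i(c)$. Invariant~2 says
that $|r-1|\ge(r+1)/7$. Hence $4r=(r+1)^2-(r-1)^2\le\frac{48}{49}(r+1)^2$, and so
$\sqrt r\le0.99\cdot\frac{1+r}2$. Multiply by $\sqrt{w_i(c)}$, sum over $c$, and
apply Invariant~1:
\[
\Phi_{i+1}\;\le\;0.99\cdot\frac12\sum_c
\left(\sqrt{w_i(c)}+\frac{w_{i+1}(c)}{\sqrt{w_i(c)}}\right)
\;\le\;0.99\,\Phi_i .
\]
As $\Phi_1\le\sqrt2\,n$ and $0.99^{70}<\frac12$, we get $\Phi_{L+1}<1$. Weights
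are integers, so no token is left, and hence no uncolored node.
\end{proof}

\subsection{Separation and Steiner Trees}

\begin{proposition}
\label{prop:separated}
No edge joins two different clusters of the same color.
\end{proposition}
\begin{proof}
Let $u,v\in V_i$ be neighbors with different labels, say with
$w_i(\ell_i(u))\le w_i(\ell_i(v))$. Then $v$ qualifies as a guide for $u$, so $u$
does not take color $i$.
\end{proof}

For each label $c$, we define a tree $T_c$ on the nodes that ever carry $c$. Its
root is the node $c$. Any other node $u$ of $T_c$ first carries $c$ in some phase
$j\ge2$. Since $\ell_j(u)$ was one of its options in phase $j-1$, its guide in
that phase carried $c$. This guide is the parent of $u$ in $T_c$.

\begin{proposition}
\label{prop:trees}
Each $T_c$ is a tree of depth less than $L$, and each node lies in at most $L$ of
these trees.
\end{proposition}
\begin{proof}
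A parent first carries $c$ in an earlier phase than its child, so following
parents leads to the root in fewer than $L$ hops. A node carries at most one label
in each of the $L$ phases.
\end{proof}

\subsection{Wrapping up}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:done} and~\ref{prop:separated}, the clusters partition
$V$, they use at most $L$ colors, and clusters of the same color are nonadjacent.
A cluster with label $c$ takes $T_c$ as its Steiner tree, with its own nodes as
the terminals. Each label gives at most one cluster per color, so
Proposition~\ref{prop:trees} yields the bounds on the trees and on the weak
diameter.

It remains to count rounds. The node $c$ stores the weight of the label $c$ and
decides for it. It does so even after it is colored, and colored nodes keep
relaying messages. Part~1 of a phase takes $O(1)$ rounds, in which neighbors
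exchange their status, labels, and weights. A split node knows both of its
options, so it can tell when they are active. In each step of Part~2, every label
sums its proposals and broadcasts its decision. In Part~3, every label sums its
tokens and broadcasts its new weight, and then each node that enters a new tree
notifies its parent. By Lemma~\ref{lem:aggregate}, a summation or broadcast takes
$O(L)$ rounds for all labels together. The total is
$O(L\cdot q^2\cdot L)=O(\log^4 n)$ rounds.
\end{proof}

\section{Identifier-Independent Network Decomposition}
\label{sec:ids}

Apart from the message size, $b$ affects the algorithm only through the length of
the schedule. We now build the schedule from names of constant length, computed
anew in each phase. A few nodes will find that their two options have the same
name. The gap between $\frac7{10}$ in~\eqref{eq:split} and $\frac34$ in
Invariant~2 pays for them.

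\begin{theorem}
\label{thm:ids}
Suppose that identifiers and messages have $b=\Omega(\log n)$ bits. A network
decomposition with all the properties in Theorem~\ref{thm:main} can be computed
deterministically in $O(\log^2 n\cdot(\log\log n+\log^* b))$ rounds.
\end{theorem}

\subsection{Short Names}

Consider phase $i$ just after Part~1. Given a name for each label, call a split
node \emph{blocked} if its two options have the same name.

\begin{lemma}
\label{lem:names}
Using $O(\log\log n+\log^* b)$ summations and broadcasts of $O(b)$ bits, the
labels can choose names of a common length of at most $80$ bits, such that each
label $c$ is carried by at most $w_i(c)/40$ blocked nodes.
\end{lemma}
\begin{proof}
We start with the identifiers as names, so that no node is blocked, and we shorten
the names as long as their length $m$ exceeds $80$.

\paragraph{One shortening}
Let $k=\lceil2\log m\rceil$ and fix a field $K$ of size $2^k$. Let $Q_c$ be the
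polynomial over $K$ of degree less than $m$ whose coefficients are the bits of the
current name of $c$. For $x\in K$, let $N_c(x)$ count the unblocked split nodes
that carry $c$ and whose other option $c'$ has $Q_{c'}(x)=Q_c(x)$. Each such node
is counted for fewer than $m$ points $x$. At most $w_i(c)$ nodes carry $c$, since
each had a token on $c$ at the start of the phase. So the average of $N_c$ over
$K$ is at most $w_i(c)\,m/2^k\le w_i(c)/m$.

Label $c$ picks a point $x_c$ at which $N_c$ is at most its average, and
broadcasts $(x_c,Q_c(x_c))$ as its new name. A node carrying $c$ that becomes
blocked is counted in $N_c(x_c)$, so there are at most $w_i(c)/m$ of them. The new
length is $2k\le4\log m+2\le m/2$. Hence there are $O(\log^* b)$ shortenings, and
the sum of $1/m$ over all of them is at most
$\frac1{80}(1+\frac12+\frac14+\cdots)=\frac1{40}$.

\paragraph{Finding the point}
We fix the $k$ bits of $x_c$ in blocks of at most $h$ bits. For each value of the
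next block, $c$ obtains the sum of $N_c(x)$ over all $x$ consistent with this
value and the earlier blocks. It then broadcasts a value with the smallest sum.
The average of $N_c$ over the remaining points never increases. Every node can
compute its own contributions from the names of its options, so a block costs one
broadcast and one summation of at most $2^h$ counters of $O(\log(nb))$ bits each.

If $b\le\log^2 n$, take $h=1$. The values of $k$ at least halve from one
shortening to the next, so there are $O(\log b)=O(\log\log n)$ blocks in total. If
$b>\log^2 n$, take $h=\lceil\frac12\log b\rceil$. Then each shortening has $O(1)$
blocks, and there are $O(\sqrt b)$ counters of $O(\sqrt b)$ bits. In both cases,
the counters of a block fit into $O(b)$ bits.
\end{proof}

\subsection{Incorporating Short Names in the Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:ids}]
In each phase, apply Lemma~\ref{lem:names} after Part~1. Every blocked node then
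puts both tokens on the label it carries and stops being split. In Part~2, define
$P_c$ from the name of $c$, over a field of size $q=2048\ge21\cdot80$.

Tokens still end on options of their owners, so the proof of Invariant~1 is
unchanged. For Invariant~2, a label that accepts gets at least $\frac43w_i(c)$
tokens as before. Consider a label $c$ that never accepts. The two options of any
node that is still split have different names, so~\eqref{eq:split} remains valid.
The only other tokens on $c$ are those of the blocked nodes that carry it. Thus
\[
w_{i+1}(c)\le\tfrac7{10}\,w_i(c)+2\cdot\tfrac1{40}\,w_i(c)=\tfrac34\,w_i(c).
\]
Propositions~\ref{prop:done}, \ref{prop:separated}, and~\ref{prop:trees} follow
as before. Since $q$ is now a constant, each of the $L$ phases uses
$O(\log\log n+\log^* b)$ summations and broadcasts, each taking $O(L)$ rounds by
Lemma~\ref{lem:aggregate}.
\end{proof}

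\section{Aggregating with Overlapping Trees}

The trees $T_c$ overlap, but a node enters at most one of them per phase. We can
therefore avoid congestion by replaying the phases. In phase $i$, say that
$u\in V_i$ is \emph{attached} to $c$ if $u$ or its guide carries $c$.

\begin{lemma}
\label{lem:aggregate}
In phase $i$, each of the following operations can be done for all labels $c$ at
once, in $O(i)$ rounds with messages of $O(b+\log n)$ bits.
\begin{enumerate}
\item \emph{Summation}: Each node attached to $c$ holds an $O(b+\log n)$-bit
number for $c$, and the node $c$ learns the sum of these numbers.
\item \emph{Broadcast}: The node $c$ sends an $O(b+\log n)$-bit message to all
nodes attached to $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
One extra round between nodes and their guides reduces both tasks to the nodes
that carry $c$. These lie in the part of $T_c$ built so far. For summation, use
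one round for each $j=i,i-1,\dots,2$, in this order. In round $j$, every node that
first carried some label $c$ in phase $j$ sends its parent in $T_c$ the sum over
its subtree. It knows this sum, because its children first carried $c$ in later
phases and have already reported. A node carries at most one label in phase $j$,
so it sends at most one message in round $j$. For broadcast, use the same edges in
the opposite direction and the opposite order.
\end{proof}

\end{document}
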